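\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Bo}{\mathrm{B}}
\newcommand{\Fe}{\mathrm{F}}

\begin{document}

\title{Supersymmetry Method for All Ten Symmetry Classes\\ with Arbitrary Invariant Weights and Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projection formula maps the weight of an invariant random matrix ensemble directly to a weight in superspace. Such formulas are known for the Wigner--Dyson and the chiral classes, provided the weight is a density with a smooth and integrable supersymmetric extension. We remove this hypothesis as well as the restriction on the class. For chiral ensembles we replace the extension by an integral over a Stiefel supermanifold, which makes sense for every invariant probability measure. We then prove a projection formula for all ten symmetry classes. It holds for every invariant probability measure, any numbers of determinants, external matrix sources, and imaginary increments of both signs. The only assumption is that the partition function converges absolutely. The weight in superspace is built from one universal distribution, and the ensemble enters only through the diagonal entries of the random matrix. As examples we treat singular weights, Gaussian and related ensembles, real and quaternion chiral ensembles at finite temperature, and Bogoliubov--de Gennes ensembles in an external field.

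\medskip\noindent
{\it Random Matrix Theory, Supersymmetry, Tenfold Way, Projection Formula, Hyperbolic Symmetry, generalized Hubbard--Stratonovich transformation}
\end{abstract}

\section{Introduction}\label{sec:intro}

Hermitean random matrices fall into ten symmetry classes \cite{Dyson,AZ,Zirnbauer}. The three Wigner--Dyson classes model chaotic quantum systems. The three chiral classes describe correlation matrices and the low-lying Dirac spectrum of QCD \cite{Wishart,Verbaarschot}. The four Bogoliubov--de Gennes classes describe quasiparticles in superconductors. In all of them the spectral correlations are generated by averages of ratios of characteristic polynomials. The supersymmetry method \cite{Efetov,VWZ} turns such an average into an integral over a supermatrix whose size does not grow with the size of the random matrix. A recent survey is Ref.~\cite{Review}.

For Gaussian weights the method is available in all ten classes \cite{Zirnbauer}. Other invariant weights can be treated with the generalized Hubbard--Stratonovich transformation \cite{Guhr,KGG} or with superbosonization \cite{Sommers,LSZ,AS}. Both take the characteristic function of the ensemble as their input. A direct map from the weight $P$ in ordinary space to a weight $Q$ in superspace is called a projection formula. It was found by Kieburg \cite{Thesis} for the Wigner--Dyson classes and by Kaymak, Kieburg and Guhr \cite{KKG} for the chiral classes. It was later applied to products of matrices \cite{Products}.

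These formulas have three limitations. First, $P$ has to be a density with a smooth and integrable extension to a larger superspace. Singular weights are not covered, and for a weight with a hard wall an extension has to be devised separately \cite{Products}. Second, the Bogoliubov--de Gennes classes are left open in Ref.~\cite{KKG}. So are the real and quaternion chiral ensembles in which the rectangular matrix $W$ does not appear through $WW^\dagger$ alone, as happens at finite temperature. To our knowledge no projection formula has been given for them since. Third, the imaginary increments in the denominator may lie on both sides of the real axis. The integral of Ref.~\cite{KKG} then need not converge, see subsection~\ref{sec:weights}. For Gaussian weights the remedy is a non-compact domain \cite{SW,FWZ,MHZ}. Guhr \cite{Guhr} expected this to carry over to general invariant weights, but left the construction open.

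We remove all three limitations. Theorem~\ref{thm:chiral} is the chiral projection formula for an arbitrary invariant probability measure, with no extension. Theorem~\ref{thm:ten}, the main result, is a projection formula for all ten classes, all invariant probability measures, external sources, and all signs of the increments.

Several ingredients are old. The equality of traces in ordinary space and superspace is taken from Ref.~\cite{Guhr}. The idea of adding equally many bosonic and fermionic rows is that of Refs.~\cite{Thesis,KKG}, and goes back to Wegner's integration theorem, see Ref.~\cite{KKoG}. Related invariant integrals on supergroups and Stiefel manifolds are studied in Refs.~\cite{CZ,CK}. That an invariant ensemble is determined by its diagonal entries underlies the derivative principles of Ref.~\cite{KZ}. What we add is the construction of the weight orbit by orbit, its expression through one universal distribution, and its realization on the non-compact domain.

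In Sec.~\ref{sec:idea} we set up the ten classes in one notation and say what a weight in superspace is. The two formulas are derived in Sec.~\ref{sec:formula} and illustrated in Sec.~\ref{sec:examples}. Section~\ref{sec:summary} is a summary. The universal distribution is constructed in Appendix~\ref{app}.

\section{Main idea of the construction}\label{sec:idea}

Let $H$ be a Hermitean $N\times N$ random matrix with law $P$. We study
\begin{equation}\label{Z}
 Z(M)=\int P(dH)\,R(H,M),\qquad
 R(H,M)=\frac{\det(H\otimes\one_{k_2}-M_\Fe)}{\det(H\otimes\one_{k_1}-M_\Bo)} .
\end{equation}
Fix signs $L_1,\dots,L_{k_1}\in\{\pm1\}$. The source $M=M_\Bo\oplus M_\Fe$ is called \emph{admissible} if $(\one_N\otimes\diag(L_1,\dots,L_{k_1}))M_\Bo$ has a positive definite imaginary part. There is no condition on the complex matrix $M_\Fe$. The usual choice is $M=\one_N\otimes\kappa$ with $\kappa$ diagonal and $L_a=\sgn\operatorname{Im}\kappa_a$. A Hermitean external field $H_0$ gives $M=\one_N\otimes\kappa-H_0\otimes\one$, and a correlation matrix $C>0$ gives $M=C^{-1}\otimes\kappa$.

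An invariant law is a mixture of the uniform measures on orbits. An orbit is compact, so its characteristic function is entire. We construct a weight in superspace for each orbit and integrate over $P$ at the very end. In this way no derivative ever acts on $P$.

\subsection{Symmetry classes and supervectors}\label{sec:classes}

Each class is a real vector space
\begin{equation}
 \pp=\{H=H^\dagger:\ \vartheta(H)=\epsilon(\vartheta)H\ \text{ for all }\vartheta\in\Gamma\}.
\end{equation}
Here $\Gamma$ is a group of $g\in\{1,2,4\}$ commuting involutions of the form $\vartheta(X)=uXu^{-1}$ or $\vartheta(X)=uX^Tu^{-1}$ with $u$ unitary, and $\epsilon:\Gamma\to\{\pm1\}$ is a character. A compact group $K$ acts on $\pp$ by conjugation, and \emph{invariant} means invariant under $K$. Table~\ref{tab} lists the classes. Where a matrix $W$ appears in it,
\begin{equation}\label{Hchi}
 H=\begin{bmatrix}0&W\\ W^\dagger&0\end{bmatrix}.
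\end{equation}
The group acts by $W\mapsto U_1WU_2^\dagger$ in the chiral classes and by $W\mapsto UWU^T$ in CI and DIII.

\begin{table}[ht]
\centering
\begin{tabular}{lllccc}
\hline
class & matrices & $K$ & $N$ & $\mu$ & $g$\\
\hline
A & $H$ complex & ${\rm U}(n)$ & $n$ & 1 & 1\\
AI & $H$ real & ${\rm O}(n)$ & $n$ & 1 & 2\\
AII & $H$ quaternion & ${\rm USp}(2n)$ & $2n$ & 2 & 2\\
AIII & $W$ complex, $n\times m$ & ${\rm U}(n)\times{\rm U}(m)$ & $n+m$ & 2 & 2\\
BDI & $W$ real, $n\times m$ & ${\rm O}(n)\times{\rm O}(m)$ & $n+m$ & 2 & 4\\
CII & $W$ quaternion, $n\times m$ & ${\rm USp}(2n)\times{\rm USp}(2m)$ & $2(n+m)$ & 4 & 4\\
D, B & $H=-H^T$ & ${\rm O}(N)$ & $2n,\ 2n+1$ & 2 & 2\\
C & $iH\in{\rm usp}(2n)$ & ${\rm USp}(2n)$ & $2n$ & 2 & 2\\
CI & $W=W^T$, $n\times n$ & ${\rm U}(n)$ & $2n$ & 2 & 4\\
DIII & $W=-W^T$, $m\times m$ & ${\rm U}(m)$ & $2m$ & 4 & 4\\
\hline
\end{tabular}
\caption{The ten classes with rank $n$ and multiplicity $\mu$. In the chiral classes $m=n+\nu\geq n$. In DIII, $m=2n$ or $2n+1$.}\label{tab}
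\end{table}

We use the classical normal forms, that is, the spectral theorem, the singular value decomposition, and their symmetric, antisymmetric and quaternion versions \cite{Helgason}. They provide matrices $E_1,\dots,E_n\in\pp$ with the following properties.
\begin{itemize}
\item[(N1)] Every element of $\pp$ is conjugate under $K$ to some $\sum_j a_jE_j$ with $a\in\mathbb{R}^n$.
\item[(N2)] In the Wigner--Dyson classes the eigenvalues of $\sum_j a_jE_j$ are the $a_j$, each $\mu$ times. In the other seven classes they are the $\pm a_j$, each $\mu/2$ times, together with zeros.
\item[(N3)] Every permutation of the $E_j$ is realized by an element of $K$. In the other seven classes so is every single sign change $E_j\mapsto-E_j$.
\end{itemize}
We call $t_j(H)=\tr HE_j$ the \emph{diagonal entries} of $H$. Up to a constant they are $H_{jj}$ in the Wigner--Dyson classes and $\operatorname{Re}W_{jj}$ in the chiral classes.

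Let $V$ be an $N\times(k_1|k_2)$ supermatrix with columns $v_a$, and let $\bar V$ have rows $\bar v_a$. The first $k_1$ columns are complex, with $\bar v_a=v_a^\dagger$. All entries of the other $v_a$ and $\bar v_a$ are independent Grassmann variables. Put $s=\diag(\one_{k_1},-\one_{k_2})$ and $L=\diag(L_1,\dots,L_{k_1},\one_{k_2})$. With a suitable constant in the flat measure $d[V]$, Gaussian integration gives
\begin{equation}\label{gauss}
 R(H,M)=\int d[V]\exp[i\mathcal{M}(V)-i\tr HVL\bar V],\qquad
 \mathcal{M}(V)=\sum_{a,b}s_aL_a\,\bar v_aM_{ab}v_b .
\end{equation}
For admissible $M$ the function $e^{i\mathcal{M}}$ decays like a Gaussian in the commuting variables.

For $\vartheta\in\Gamma$ we set $(V_\vartheta,\bar V_\vartheta)=(uV,\bar Vu^{-1})$ if $\vartheta$ is a conjugation, and $(V_\vartheta,\bar V_\vartheta)=(u\bar V^T,sV^Tu^{-1})$ if it involves the transpose. Transposes are taken entry by entry, without signs. In both cases $\vartheta(VL\bar V)=V_\vartheta L\bar V_\vartheta$. We collect the $V_\vartheta$ in an $N\times(p_1|p_2)$ supermatrix $\Psi$, where $p_j=gk_j$, and the $\bar V_\vartheta$ in $\bar\Psi$. With $\Lambda=g^{-1}\diag(\epsilon(\vartheta)L)_{\vartheta\in\Gamma}$ we define
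\begin{equation}
 A(V)=\frac1g\sum_{\vartheta\in\Gamma}\epsilon(\vartheta)\vartheta(VL\bar V)=\Psi\Lambda\bar\Psi,\qquad B(V)=\Lambda\bar\Psi\Psi .
\end{equation}
The matrix $A(V)$ has the linear symmetries of $\pp$, and its numerical part lies in $\pp$. For $H\in\pp$ we have $\tr HVL\bar V=\tr HA(V)$. Cyclicity of the supertrace gives
\begin{equation}\label{traces}
 \tr A(V)^j=\str B(V)^j\qquad(j\geq1).
\end{equation}
A subscript $0$ on a square supermatrix denotes its boson-boson block. If $\Psi_\Bo$ consists of the commuting columns of $\Psi$, then $B_0(V)=\Lambda_0\Psi_\Bo^\dagger\Psi_\Bo$. This block has \emph{real spectrum}, because its non-zero eigenvalues are those of the Hermitean matrix $\Psi_\Bo\Lambda_0\Psi_\Bo^\dagger$. All other entries of $B(V)$ are nilpotent.

The integrand in superspace will be the following function of a $(p_1|p_2)\times(p_1|p_2)$ supermatrix $\sigma$,
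\begin{equation}\label{fM}
 f_M(\sigma)=\int d[V]\exp[i\mathcal{M}(V)-i\str\sigma B(V)].
\end{equation}
It is a Gaussian integral, hence an inverse square root of a superdeterminant. It depends only on the component of $\sigma$ in the subspace $\qq$ of supermatrices that share the linear symmetries imposed on $B(V)$ by $\Gamma$. This is the space of the Gaussian Hubbard--Stratonovich field \cite{Zirnbauer}.

For the Wigner--Dyson classes we write, as in Ref.~\cite{KKG}, $(\gamma,\tg)=(1,2),(1,1),(2,1)$ for $\beta=1,2,4$. Then $N=\gamma n$ and $g=\gamma\tg$. For $\sigma\in\qq$ and $M=\one_N\otimes\kappa$ we obtain the familiar
\begin{equation}\label{fWD}
 f_M(\sigma)=\sdet^{-n/\tg}(\sigma-\widehat\kappa),\qquad\widehat\kappa=\one_g\otimes\kappa .
\end{equation}
Other cases are written out in Sec.~\ref{sec:examples}.

\subsection{Weights in superspace}\label{sec:weights}

For mixed signs the block $\sigma_0$ cannot simply be taken Hermitean. Consider the complex chiral Gaussian ensemble with $k_1=2$, $k_2=0$, $n\geq2$, $\nu\geq0$ and $\kappa^2=\diag(1+i\varepsilon,1-i\varepsilon)$, where $0<\varepsilon<1$. The formula of Ref.~\cite{KKG} integrates $\det^{-n}(\sigma-\kappa^2)$ against a positive density on the matrices $\sigma>0$. However,
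\[
 \sigma=\begin{bmatrix}1+a+b&z\\ z^*&1+a-b\end{bmatrix}
 \quad\text{gives}\quad
 \det(\sigma-\kappa^2)=a^2-b^2+\varepsilon^2-|z|^2+2i\varepsilon b .
\]
At $a=b=0$, $|z|=\varepsilon$ we have $\sigma>0$, and the real and imaginary parts vanish with independent gradients. Hence the integral is not absolutely convergent.

We therefore let $\sigma_0$ run over the real vector space of matrices for which $\Lambda_0\sigma_0$ is Hermitean. Then $\tr\sigma_0B_0(V)$ is real. If $\Lambda_0$ is definite, these are the Hermitean matrices. Otherwise they are pseudo-Hermitean, and the symmetry group is non-compact.

Let $\zeta$ stand for all entries of $\sigma$ outside $\sigma_0$. A \emph{test function} is a polynomial $f=\sum_\alpha f_\alpha(\sigma_0)\zeta^\alpha$ whose coefficients are smooth, with all derivatives $O((1+|\sigma_0|)^r)$ for one $r$. Since the entries of $B(V)$ outside $B_0$ are nilpotent, $f_M$ is a test function with $r=0$.

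A \emph{weight} is an even linear functional $\langle Q,f\rangle=\sum_\alpha\langle Q_\alpha,f_\alpha\rangle$ in which each $Q_\alpha$ is a rapidly decreasing distribution \cite{Schwartz}. This means that, for every $r$, $Q_\alpha$ is a finite sum of derivatives of complex measures with finite absolute moments up to order $r$. No contour has to be chosen in the fermion-fermion block. On polynomials of bounded degree, any linear functional can be written as a Wick-rotated integral against a Gaussian times a polynomial.

The Fourier transform $\widehat Q(B)=\langle Q,e^{-i\str\sigma B}\rangle$ is a formal power series in the entries of $B$ outside $B_0$. Up to non-zero constants its coefficients are the Fourier transforms of the $Q_\alpha$. Conversely, \emph{an even series is the transform of a unique weight if its coefficients are smooth and each of their derivatives is polynomially bounded}. Indeed, divide a coefficient by $(1+|B_0|^2)^J$. For large $J$ the quotient has as many integrable derivatives as we wish. Its inverse transform then decays as fast as we wish, and we apply $(1-\Delta)^J$ to it.

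Convolutions and dilations of weights are defined by
\begin{equation}\label{conv}
 \langle Q*Q',f\rangle=\langle Q\otimes Q',f(\sigma+\sigma')\rangle,\qquad
 \langle Q_{[x]},f\rangle=\langle Q,f(x\sigma)\rangle\quad(x\in\mathbb{R}).
\end{equation}
Their transforms are $\widehat Q\widehat Q'$ and $\widehat Q(xB)$. A weight is \emph{invariant} if $\widehat Q$ is annihilated by the adjoint action of ${\rm gl}(p_1|p_2)$. Integrating out the components of $\sigma$ orthogonal to $\qq$ gives a weight on $\qq$ and does not change $\langle Q,f_M\rangle$. We may therefore work on the full space.

Let $dU$ be the normalized Haar measure on $K$. The characteristic function of the orbit of $H$ is
\begin{equation}
 \Phi_H(A)=\int_KdU\,\exp[-i\tr UHU^{-1}A].
\end{equation}
It is entire on $\pp\otimes\mathbb{C}$, so $A(V)$ may be substituted. We say that a weight $Q_H$ is \emph{dual} to the orbit if
\begin{equation}\label{dual}
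 \widehat Q_H(B(V))=\Phi_H(A(V)).
\end{equation}
Multiply Eq.~\eqref{dual} by $e^{i\mathcal{M}(V)}$ and integrate over $V$. Only finitely many components of $Q_H$ contribute. Each is a finite sum of derivatives of finite measures, and each derivative of $e^{-i\tr\sigma_0B_0(V)}$ is bounded by a polynomial in $V$. Hence Fubini's theorem applies on both sides, and Eqs.~\eqref{gauss} and \eqref{fM} give $\langle Q_H,f_M\rangle=\int_KdU\,R(UHU^{-1},M)$. Integrating over an invariant $P$ proves the following.

\begin{lemma}\label{lem}
Let $P$ be invariant, and let $Q_H$ be dual to the orbit of $H$ for each $H$. If $M$ is admissible and the integral \eqref{Z} converges absolutely, then $Z(M)=\int P(dH)\langle Q_H,f_M\rangle$.
\end{lemma}

\section{Projection formulas for arbitrary weights}\label{sec:formula}

\subsection{Chiral ensembles without a supersymmetric extension}\label{sec:chiral}

Let $W$ be a real, complex or quaternion $n\times(n+\nu)$ random matrix. As in Ref.~\cite{KKG}, we only assume that its law is invariant under left multiplication by the corresponding unitary group, and $\nu$ may be negative. In this subsection we apply Sec.~\ref{sec:idea} to $H=WW^\dagger$, which is an invariant matrix in a Wigner--Dyson class, and we take $L=\one$. After a constant change of basis, $\Psi$ is the usual real, complex or quaternion rectangular supermatrix. We abbreviate $A=A(V)$ and $B=B(V)$.

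Choose an integer $l\geq k_2$ with $n+\tg l\geq\tg k_1$. Let $\Omega$ be a rectangular supermatrix of the same type as $\bar\Psi$, with $(\gamma n+gl|gl)$ rows and $\gamma n$ ordinary columns. A prime denotes the block formed by the last $p_1$ bosonic and the last $p_2$ fermionic rows. Let $G$ be an ordinary $n\times n$ matrix over the same field as $W$. The flat measures are normalized so that $e^{-\tr\Omega^\dagger\Omega}$ and $e^{-\tr G^\dagger G}$ have integral one.

Take $S,Y\in\pp\otimes\mathbb{C}$ with $\operatorname{Re}S>0$ and $Y$ small. The standard Gaussian integral over $\Omega$ equals $\sdet^{-1/g}(S\otimes\one+Y\otimes(0\oplus B))$. Expanding it in $Y$, we find
\begin{equation}\label{gauss2}
 \int d[\Omega]\,e^{-\tr S\Omega^\dagger\Omega-\tr Y\Omega'^\dagger B\Omega'}
 ={\det}^{-n/\tg}S\,\exp\Big[\frac1g\sum_{j\geq1}\frac{(-1)^j}{j}\tr(S^{-1}Y)^j\,\str B^j\Big].
\end{equation}
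The power of $\det S$ involves only the excess $\gamma n$ of bosonic over fermionic rows. The integral of $\exp[-\tr SG^\dagger G-\tr YG^\dagger AG]$ over $G$ is therefore given by the same expression, with $\tr A^j$ in place of $\str B^j$. By Eq.~\eqref{traces} the two integrals are equal.

Differentiating at $Y=0$, we obtain
\begin{equation}\label{joint}
 \int d[\Omega]\,\psi(\Omega^\dagger\Omega)\,F(\Omega'^\dagger B\Omega')
 =\int d[G]\,\psi(G^\dagger G)\,F(G^\dagger AG)
\end{equation}
for every polynomial $F$ on $\pp$ and for $\psi(X)=e^{-\tr SX}$. Any $\psi\in C_c^\infty(\pp)$ can be written as $\psi(X)=\int dS'\,\widetilde\psi(S')e^{-\tr(\one+iS')X}$ with a Schwartz function $\widetilde\psi$ on $\pp$. The Grassmann integrations produce only polynomials in $S'$. Hence Eq.~\eqref{joint} holds for all $\psi\in C_c^\infty(\pp)$.

Now fix a smooth function $\varphi\geq0$ with compact support in the positive definite matrices and with $\int d[G]\varphi(G^\dagger G)=1$. We define the integral over the Stiefel supermanifold $\Xi^\dagger\Xi=\one$ by
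\begin{equation}\label{stiefel}
 \int d[\Xi]\,h(\Xi)=\int d[\Omega]\,\varphi(\Omega^\dagger\Omega)\,h\big(\Omega(\Omega^\dagger\Omega)^{-1/2}\big).
\end{equation}
The integrand on the right is smooth and has compact support in the commuting variables. Consider
\[
 \varphi(X)\exp[-i\tr X^{-1/2}HX^{-1/2}C]
\]
as a power series in $C$. Its coefficients lie in $C_c^\infty(\pp)$, and it converges with all derivatives on compact sets. So Eq.~\eqref{joint} may be applied term by term. Under the measure $\varphi(G^\dagger G)d[G]$ the matrix $G(G^\dagger G)^{-1/2}$ is Haar distributed on $K$. We conclude that
\begin{equation}\label{stiefeldual}
 \int d[\Xi]\exp[-i\str\Xi'H\Xi'^\dagger B(V)]=\Phi_H(A(V)).
\end{equation}

Thus $f\mapsto\int d[\Xi]f(\Xi'H\Xi'^\dagger)$ is a weight dual to the orbit of $H$, and Lemma~\ref{lem} applies. The numerical part of $\Xi'$ is a contraction, so this weight is supported in $0\leq\sigma_0\leq\|H\|$.

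Positivity allows us to enlarge the range of sources. Both sides of Eq.~\eqref{stiefeldual} are entire in $H$. We may therefore replace $i$ by $e^{i\alpha}$, $|\alpha|\leq\pi/2$, in the exponents of Eqs.~\eqref{gauss}, \eqref{fM} and \eqref{stiefeldual}, and adjust the constant in $d[V]$. Since $H\geq0$ and $\sigma_0\geq0$, the proof of Lemma~\ref{lem} goes through whenever $\operatorname{Re}(e^{i\alpha}M_\Bo)<0$. We have proved the first formula.

\begin{theorem}\label{thm:chiral}
Let $P$ be any left-invariant probability measure on the real, complex or quaternion $n\times(n+\nu)$ matrices, and let $k_1,k_2\geq0$. Suppose that $\operatorname{Re}(e^{i\alpha}M_\Bo)<0$ for some $|\alpha|\leq\pi/2$. Then
\begin{equation}\label{proj1}
 \int P(dW)\,R(WW^\dagger,M)=\int P(dW)\int d[\Xi]\,f_M(\Xi'WW^\dagger\Xi'^\dagger)
\end{equation}
whenever the left side converges absolutely. For an invariant Wigner--Dyson matrix $H$ in place of $WW^\dagger$, the same holds with $\alpha=\pi/2$.
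\end{theorem}

The characteristic polynomial of the chiral matrix \eqref{Hchi} is $(-1)^{\gamma(n+\nu)}\kappa^{\gamma\nu}\det(WW^\dagger-\kappa^2)$. With $M=\one\otimes\kappa^2$ and Eq.~\eqref{fWD}, the chiral partition function becomes
\begin{equation}\label{proj1b}
 Z_\chi(\kappa)=(-1)^{\gamma(n+\nu)(k_2-k_1)}\sdet^{-\nu/\tg}\widehat\kappa
 \int P(dW)\int d[\Xi]\,\sdet^{-n/\tg}\big(\Xi'WW^\dagger\Xi'^\dagger-\widehat\kappa^2\big).
\end{equation}
This has the same integrand as the formula in Sec.~3.1 of Ref.~\cite{KKG}. There, the role of $\Xi W$ is played by a rectangular supermatrix distributed by the extended density. In Eq.~\eqref{proj1b} the Grassmann variables sit in $\Xi$ alone, and $P$ is an ordinary measure.

\subsection{All ten classes and all signs}\label{sec:ten}

The weight just constructed is a corner of a larger matrix of the same class as $H$. In general the space $\qq$ is not such a corner, see subsection~\ref{sec:temp}. For mixed signs it is moreover non-compact. We therefore project onto the diagonal entries instead.

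Fix any class and any signs. Let $H\in\pp$, and write $t_j=t_j(UHU^{-1})$ with $U$ Haar distributed. Let $A\in\pp$ be conjugate to $\sum_j a_jE_j$, see (N1). By (N3) the law of $t$ is symmetric under permutations, so
\begin{equation}\label{sym}
 \Phi_H(A)=\int_KdU\,e^{-i\sum_jt_ja_j}
 =\int_KdU\,\frac1{n!}\sum_{\iota\in S_n}\prod_{j=1}^ne^{-it_ja_{\iota(j)}}.
\end{equation}
For an arbitrary map $\iota:\{1,\dots,n\}\to\{1,\dots,n\}$, sum $\sgn\tau$ over all $\tau\in S_n$ with $\iota\circ\tau=\iota$. The result is $1$ if $\iota$ is a bijection. Otherwise these $\tau$ form a group containing a transposition, and the result is $0$. The condition $\iota\circ\tau=\iota$ says that $\iota$ is constant on each cycle of $\tau$. Hence we have the classical expansion
\begin{equation}\label{cycles}
 \sum_{\iota\in S_n}\prod_{j=1}^ne^{-it_ja_{\iota(j)}}
 =\sum_{\tau\in S_n}\sgn\tau\prod_{c\in\tau}\,\sum_{r=1}^ne^{-it_ca_r},
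 \qquad t_c=\sum_{j\in c}t_j ,
\end{equation}
where $c$ runs over the cycles of $\tau$, including the fixed points.

In the Wigner--Dyson classes, (N2) shows that the sum over $r$ equals $n+\mu^{-1}\tr(e^{-it_cA}-\one)$. In the other seven classes we reverse the signs of all $t_j$ in one cycle $c$. By (N3) this preserves the law of $t$, and it does not affect the other cycles. Under the integral over $U$ we may thus replace each sum by $\sum_r\cos(t_ca_r)$. By (N2) this is again $n+\mu^{-1}\tr(e^{-it_cA}-\one)$. In all ten classes we arrive at
\begin{equation}\label{key}
 \Phi_H(A)=\int_KdU\,\frac1{n!}\sum_{\tau\in S_n}\sgn\tau\prod_{c\in\tau}\Big[n+\frac1\mu\tr\big(e^{-it_cA}-\one\big)\Big].
\end{equation}
Both sides are entire on $\pp\otimes\mathbb{C}$, so the identity holds for $A=A(V)$. By Eq.~\eqref{traces} we may then replace each trace by $\str(e^{-it_cB(V)}-\one)$.

It remains to write this single supertrace as the transform of a weight. If $\Lambda_0$ is indefinite, $\str e^{-iB}$ grows exponentially on the domain, because $B_0$ can have complex eigenvalues. But such matrices never occur as $B_0(V)$. In Appendix~\ref{app} we construct an invariant weight $q$, the \emph{elementary weight}, such that
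\begin{equation}\label{qhat}
 \widehat q(B)=\str\big(e^{-iB}-\one\big)\quad\text{near every $B_0$ with real spectrum.}
\end{equation}
It depends only on $p_1$, $p_2$ and $\Lambda_0$, and not on $P$ or $N$. Let $\delta$ be evaluation at $\sigma=0$. In the notation of Eq.~\eqref{conv} we define, for $t\in\mathbb{R}^n$,
\begin{equation}\label{kernel}
 \mathcal{K}_t=\frac1{n!}\sum_{\tau\in S_n}\sgn\tau\;\mathop{\text{\Large$*$}}_{c\in\tau}\Big(n\,\delta+\frac1\mu\,q_{[t_c]}\Big).
\end{equation}
This is an invariant weight. Since $t_cB_0(V)$ has real spectrum, Eq.~\eqref{qhat} shows that $\widehat{\mathcal{K}}_t(B(V))$ is the integrand of Eq.~\eqref{key}.

Finally we average over $t$. The pairing $\langle\mathcal{K}_t,f\rangle$ is a finite linear combination of $f(0)$ and of terms
\[
 \big\langle q\otimes\dots\otimes q,\ f(t_{c_1}\sigma^{(1)}+\dots+t_{c_j}\sigma^{(j)})\big\rangle .
\]
Write the components of $q$ as derivatives of measures with finite moments up to order $r$. The derivatives and the powers of $\zeta$ produce only polynomial factors in $t$. Let $\rho$ be a probability measure for $t$ with all moments finite. Multiply the product of $\rho$ and these measures by such a factor, and take its image under $(t,\sigma_0^{(1)},\dots,\sigma_0^{(j)})\mapsto\sum_it_{c_i}\sigma_0^{(i)}$. The image again has finite moments up to order $r$. Hence $\int\rho(dt)\mathcal{K}_t$ is an invariant weight, and the average commutes with the pairing and with the Fourier transform.

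On an orbit, $\rho$ has compact support, and Eq.~\eqref{key} becomes the duality \eqref{dual}. If $P$ has all moments, the same averaging applies to the whole ensemble. In that case $Z(M)$ converges for every admissible $M$, because $|R(H,M)|$ grows at most polynomially in $H$. Together with Lemma~\ref{lem}, this proves our main result.

\begin{theorem}\label{thm:ten}
Fix any of the ten classes, any matrix size, any $k_1,k_2\geq0$ and any signs $L_a$. Let $P$ be an arbitrary invariant probability measure on $\pp$.
\begin{itemize}
\item[(i)] For each $H\in\pp$, the functional $Q_H=\int_KdU\,\mathcal{K}_{t(UHU^{-1})}$ is an invariant weight dual to the orbit of $H$. For every admissible source $M$ for which $Z(M)$ converges absolutely,
\begin{equation}\label{proj2}
 Z(M)=\int P(dH)\,\langle Q_H,f_M\rangle .
\end{equation}
\item[(ii)] Suppose that all moments of $P$ are finite, and let $P_{\rm diag}$ be the joint law of the diagonal entries. Then
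\begin{equation}\label{proj3}
 Q=\int P_{\rm diag}(dt)\,\mathcal{K}_t
\end{equation}
is an invariant weight, and $Z(M)=\langle Q,f_M\rangle$ for all admissible $M$.
\end{itemize}
\end{theorem}

The hypothesis in (i) says only that the partition function is defined. For $M=\one_N\otimes\kappa$ and $k_1\geq k_2$ it holds for every $P$, however heavy its tails, since $R$ is then bounded. Neither formula requires the characteristic function or an extension of $P$. The action of the elementary weight is written as an explicit integral in Eq.~\eqref{fresnel}.

\section{Some examples}\label{sec:examples}

\subsection{Singular weights}

Let $H=WW^\dagger$ have prescribed eigenvalues $x_1,\dots,x_n\geq0$. There is no density that could be extended. For $\kappa$ in the range of Theorem~\ref{thm:chiral} we nevertheless obtain
\begin{equation}\label{MK}
 \prod_{j=1}^n\sdet^{-1/\tg}(x_j-\widehat\kappa)=\int d[\Xi]\,\sdet^{-n/\tg}(\Xi'H\Xi'^\dagger-\widehat\kappa).
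\end{equation}
For $\beta=2$, $k_1=1$ and $k_2=l=0$, the right side is the mean of $(\xi^\dagger H\xi-\kappa)^{-n}$ over unit vectors $\xi$. This is the classical Markov--Krein identity for Dirichlet means \cite{CR,FF}, so Eq.~\eqref{MK} is a supersymmetric matrix version of it. Fixed-trace ensembles, Jacobi ensembles and invariant products of matrices are mixtures of such orbits. They need no separate treatment.

\subsection{Gaussian ensembles and independent diagonal entries}

Suppose that the $t_j$ are independent, with all moments finite and with characteristic function $\phi(a)=\int P(dH)e^{-it_1a}$. This holds for the ten Gaussian ensembles and for the additive P\'olya ensembles \cite{KZ}. In Eq.~\eqref{proj3} a cycle of length $j$ contributes the factor $z_j=n+\mu^{-1}\str(\phi(B)^j-\one)$ to $\widehat Q$. The signed average over $S_n$ is the coefficient $[x^n]$ of $\exp\sum_j(-1)^{j-1}z_jx^j/j$. Hence, when $B_0$ has real spectrum,
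\begin{equation}
 \widehat Q(B)=[x^n]\ (1+x)^n\,\sdet^{1/\mu}\frac{\one+x\phi(B)}{1+x}.
\end{equation}
At $B=B(V)$ the generating function is $\prod_j(1+x\phi(a_j))$, read as a symmetric function of the eigenvalues of $A(V)$. For $P\propto\exp(-\tr H^2/2v)$ we have $\phi(a)=e^{-\mu va^2/2}$. Therefore $\widehat Q(B(V))=\exp(-v\str B(V)^2/2)$, and we recover the Hubbard--Stratonovich identity.

\subsection{Chiral ensembles at finite temperature}\label{sec:temp}

Temperature is modelled by a deterministic shift $W\to W+W_0$ \cite{GW}. Let $W_0$ be a matrix of the same kind as $W$, with singular values $y_1,\dots,y_n$. The two chiral components of $V$ give two supermatrices $B_1$ and $B_2$ of Wigner--Dyson type. After a constant change of basis,
\begin{equation}
 B=\begin{bmatrix}0&B_2\\ B_1&0\end{bmatrix},\qquad
 \str(e^{-iB}-\one)=2\str\big(\cos\sqrt{B_1B_2}-\one\big).
\end{equation}
Correspondingly $\str\sigma B=\str(\sigma_1B_1+\sigma_2B_2)$. With $\widehat\kappa=\one_{\gamma\tg}\otimes\kappa$, the Gaussian integral \eqref{fM} is
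\begin{equation}\label{ftemp}
 f_M(\sigma_1,\sigma_2)=\sdet^{-\nu/\tg}(\sigma_2-\widehat\kappa)\prod_{j=1}^n\sdet^{-1/\tg}\big[(\sigma_1-\widehat\kappa)(\sigma_2-\widehat\kappa)-y_j^2\big].
\end{equation}
Theorem~\ref{thm:ten} expresses the partition function through Eq.~\eqref{ftemp} for $\beta=1,2,4$ and for every bi-invariant law of $W$. A chemical potential in the fermion determinants \cite{Stephanov} is covered as well, since $M_\Fe$ is arbitrary.

For $\beta=1,4$ each of $B_1$ and $B_2$ obeys its own transposition symmetry. In a corner of $H$, by contrast, transposition relates the two off-diagonal blocks to each other. This is why the construction of subsection~\ref{sec:chiral} does not carry over to these cases.

\subsection{Bogoliubov--de Gennes ensembles in an external field}

In the classes B, C and D we have $g=2$, and $\qq$ is an orthosymplectic Lie superalgebra. Let $H_0\in\pp$ and $M=\one_N\otimes\kappa-H_0\otimes\one$. Up to a constant phase,
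\begin{equation}
 f_M(\sigma)=\sdet^{-1/2}\big[H_0\otimes\one+\one_N\otimes(\sigma-\diag(\kappa,-\kappa))\big].
\end{equation}
In the classes B and D the variables $t_j$ are the entries $H_{2j-1,2j}$, up to a constant factor. Their joint law gives, through Eq.~\eqref{proj3}, one weight that serves for all fields $H_0$. The classes CI and DIII are treated in the same way with $g=4$, starting from Eq.~\eqref{fM}.

\section{Summary and Conclusions}\label{sec:summary}

We proved two projection formulas. Equation~\eqref{proj1} frees the chiral formula of Ref.~\cite{KKG} from every regularity assumption on the weight, and keeps its integrand and a Hermitean domain. Equation~\eqref{proj2} holds in all ten classes, with external sources, and for imaginary increments of both signs. It covers the four classes and the real and quaternion finite-temperature models that were left open in Ref.~\cite{KKG}. It also gives a generalized Hubbard--Stratonovich transformation with hyperbolic symmetry, which was left open in Ref.~\cite{Guhr}.

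Three qualifications should be kept in mind. The weights are distributions and in general not positive functions. For heavy tails the integral over $P$ is performed last, as in Eq.~\eqref{proj2}, and we do not claim that the average of the $Q_H$ is rapidly decreasing. Finally, dual weights are not unique, because Eq.~\eqref{dual} constrains $\widehat Q$ only at the supermatrices $B(V)$. For a particular ensemble another choice may be simpler, and we have not classified all of them. The formulas are exact at finite $N$. Their asymptotic analysis is not attempted here.

\appendix
\section{The elementary weight}\label{app}

\subsection{Existence}

Write $p=p_1$. If $p=0$, the series $\str(e^{-iB}-\one)$ already defines $q$, so let $p\geq1$. Define $e_j(B)$ by $\sdet(\one+xB)=\sum_je_j(B)x^j$. These are polynomials in the supertraces of powers of $B$. For $y\in\mathbb{R}^p$ put
\[
 \Pi_y(z)=z^p-y_1z^{p-1}+\dots+(-1)^py_p .
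\]
At $B=B_0\oplus0$ the vector $y=(e_1,\dots,e_p)$ is real, because $B_0$ is similar to $B_0^\dagger$. The polynomial $\Pi_y$ is then the characteristic polynomial of $B_0$.

Let $\mathcal{R}$ be the set of $y$ for which all roots of $\Pi_y$ are real. Let $\mathcal{N}$ be the set of $y$ for which some root $z$ has $|\operatorname{Im}z|\geq1$. Take $y\in\mathcal{N}$ with such a root, and $y'\in\mathcal{R}$. In the maximum norm $|z|\leq1+|y|$, while $|\Pi_{y'}(z)|\geq1$. Therefore
\[
 1\leq|\Pi_{y'}(z)-\Pi_y(z)|\leq p\,(1+|y|)^{p-1}|y-y'| .
\]
Put $4\delta_j=p^{-1}(1+2^{j+2})^{1-p}$. Let $\chi_j$ be the indicator function of the $2\delta_j$-neighbourhood of $\mathcal{R}$, mollified on the scale $\delta_j$. It equals $1$ near $\mathcal{R}$ and vanishes near every $y\in\mathcal{N}$ with $|y|\leq2^{j+2}$. Its derivatives of order $r$ are $O(\delta_j^{-r})$. We glue the $\chi_j$ with a dyadic partition of unity whose $j$th member is supported where $|y|$ is of order $2^j$ and at most $2^{j+1}$. This gives a smooth function $\chi$ that equals $1$ near $\mathcal{R}$, vanishes near $\mathcal{N}$, and has polynomially bounded derivatives.

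We set
\begin{equation}\label{qdef}
 \widehat q(B)=\chi\big(e_1(B),\dots,e_p(B)\big)\,\str\big(e^{-iB}-\one\big),
\end{equation}
expanded in the entries of $B$ outside $B_0$. This series satisfies Eq.~\eqref{qhat}. By the chain rule it is invariant, since it is built from supertraces.

It remains to bound the coefficients. On their support the eigenvalues of $B_0$ satisfy $|\operatorname{Im}z|\leq1$. In a Schur basis $B_0=D+T$, with $D$ diagonal and $T$ strictly upper triangular. The Dyson series in $T$ stops after $p$ terms, so
\[
 \|e^{-ixB_0}\|\leq e\sum_{j<p}\frac{\|T\|^j}{j!}\leq C(1+\|B_0\|)^{p-1}\qquad(0\leq x\leq1).
\]
By Duhamel's formula, every derivative of $e^{-iB}$ at $B_0\oplus0$ is an integral, over a simplex, of products of such exponentials and constant matrices. Hence every derivative of every coefficient of Eq.~\eqref{qdef} is polynomially bounded. By the criterion in subsection~\ref{sec:weights}, $\widehat q$ is the transform of a weight.

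\subsection{An explicit integral}

Consider the functions $f(\sigma)=\int d[V]h(V)e^{-i\str\sigma B(V)}$ with a Schwartz superfunction $h$. They include the $f_M$. The map $f\mapsto\langle q_{[t]},f(\sigma+\cdot)\rangle$ multiplies $h$ by $\tr(e^{-itA(V)}-\one)$. So it preserves this class and does not depend on $\chi$. The convolutions in Eq.~\eqref{kernel} are iterations of this map.

Let $\mathcal{B}$ be the matrix of derivatives in $\sigma$ that acts on $e^{-i\str\sigma B}$ as multiplication by $B$. The series $\sdet(\one-\mathcal{B}/z)$ is polynomial in $\mathcal{B}_0$, so it acts on $f$ as a differential operator of finite order. Let $\omega$ be a complex supervector with $(p_1|p_2)$ components. We claim that, for $t\geq0$,
\begin{equation}\label{fresnel}
 \langle q_{[t]},f\rangle=\int_{\mathbb{R}+i}\frac{dz}{2\pi i}\,e^{-itz}\,\frac{\partial}{\partial w}\bigg|_{w=z}
 \int d[\omega]\,e^{i\bar\omega\Lambda^{-1}\omega}\,
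 \Big[\sdet\Big(\one-\frac{\mathcal{B}}z\Big)f\Big]\Big(\frac{\omega\bar\omega\Lambda^{-1}}{w}\Big).
\end{equation}
The inner integral is a Fresnel integral. It is defined by inserting $e^{-\varepsilon|\omega_\Bo|^2}$ and letting $\varepsilon\downarrow0$, and it is normalized to one on the constant function.

To prove the claim, insert the definition of $f$ and integrate over $\omega$ first. The commuting part of the Gaussian has the matrix
\[
 T=\varepsilon-i\Lambda_0^{-1}+(i/w)\Psi_\Bo^\dagger\Psi_\Bo,\qquad b=\operatorname{Re}(i/w)>0\quad\text{for }\operatorname{Im}w>0 .
\]
Let $\xi$ be a unit vector and $\eta=|T\xi|$. Then $\varepsilon+b|\Psi_\Bo\xi|^2=\operatorname{Re}\xi^\dagger T\xi\leq\eta$, and so
\[
 g=|\Lambda_0^{-1}\xi|\leq2\eta+|w|^{-1}\|\Psi_\Bo\|\sqrt{\eta/b}.
\]
Hence $\|T^{-1}\|\leq C(1+\|\Psi_\Bo\|)^2$, uniformly in $\varepsilon$ and locally uniformly in $w$. By dominated convergence, the inner integral equals the integral of $h(V)\sdet(\one-B/z)\sdet^{-1}(\one-B/w)$ over $V$. The same bound justifies differentiating in $w$. At $w=z$ the derivative of the two superdeterminants is
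\[
 -\str\frac{B}{z(z-B)}=-\tr\frac{A}{z(z-A)}=-\tr\Big(\frac1{z-A}-\frac1z\Big),
\]
where we used Eq.~\eqref{traces}. The numerical part of $A$ is Hermitean. On $\operatorname{Im}z=1$ this expression is therefore bounded by $|z|^{-2}$ times a polynomial in $V$, and we may integrate over $z$ first. Closing the contour in the lower half plane gives $\tr(e^{-itA}-\one)$, which proves Eq.~\eqref{fresnel}.

Non-negative $t$ suffice for Theorem~\ref{thm:ten}\,(i). In the seven classes with symmetric spectrum, $\tr e^{-itA}$ is even in $t$. In the Wigner--Dyson classes we may, on each orbit, shift $H$ and $M$ by the same real constant so that $H\geq0$. Then all $t_j$ are non-negative.

\end{document}
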